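\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\krn}{{\rm ker}\,}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\stp}{{\rm stop}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Termination of the Degree Module Algorithm]{Termination of the Degree Module Algorithm for an Affine $\G_a$-Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

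\begin{abstract}
Let $D$ be a locally nilpotent derivation of a domain $B$ over a field $k$ of characteristic zero. Freudenburg gave an algorithm for the degree modules $\krn D^{n+1}$, which determine the canonical factorization of the quotient morphism, and showed that it terminates when $\krn D$ is noetherian. We remove this hypothesis and find the optimal bounds: $n$ steps starting from a local slice, and one step starting from the modules of lower degree. We then ask whether this one step is superfluous for large $n$. For affine kernels, this means that the associated graded ring $\Gr_D(B)$ is finitely generated. The answer is positive for every $\G_a$-action on a smooth factorial complex affine threefold with third Betti number zero, and we compute the last degree in which a new generator occurs from the fibers of the quotient morphism. For the derivation $x\partial_y+y^3\partial_z+z\partial_w$ of $k^{[4]}$, whose kernel is affine, a new generator occurs in every degree. Thus $\Gr_D(k^{[n]})$ is finitely generated for all $D$ if and only if $n\le 3$. This answers two questions of Freudenburg.
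\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, let $B$ be a commutative $k$-domain, and let $D$ be a nonzero locally nilpotent derivation of $B$ with kernel $A$. In \cite{Freudenburg.19}, Freudenburg studies the degree modules $\F_n=\krn D^{n+1}$ and the subrings $B_n=k[\F_n]$. When $A$ and $B$ are affine, the distinct rings in the chain
\[
A=B_0\subset B_1\subset B_2\subset\cdots\subset B
\]
define the canonical factorization of the quotient morphism $\pi:X\to Y$, where $X={\rm Spec}(B)$ and $Y={\rm Spec}(A)$.

The main theorem of that paper (\cite{Freudenburg.19}, Thm.\,4.4) computes $\F_n$. Choose a local slice $r$, set $f=Dr$, and start with an $A$-module $M_0$ such that $A+Ar+\cdots+Ar^n\subset M_0\subset\F_n$. Define:
\begin{equation}\label{chain}
M_s=\{ b\in B\,\vert\, f^sb\in M_0\}\quad (s\ge 0)
\end{equation}
The theorem asserts that, if $A$ is noetherian, then $M_s=\F_n$ for some $s$. It gives no bound on $s$, and it treats one degree at a time. For $n\ge 2$, Freudenburg suggests the starting module:
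\[
\PP_n=\sum_{0<i<n}\F_i\F_{n-i}
\]
In Sect.\,10.1 of his paper he asks two questions about affine $B$. If $B=B_N$, is every $\F_n$ spanned by the products of total degree at most $n$ of elements of $\F_1,...,\F_N$? Is the associated graded ring $\Gr_D(B)$ finitely generated? Both questions concern whether $\F_n=\PP_n$ for large $n$, so that a finite computation yields all of the degree modules.

The second question has a negative answer when $A$ itself is not finitely generated, as noted by Dubouloz, Hed\'en and Kishimoto \cite{DHK.19}. The case that matters for canonical factorizations is that of affine $A$, and there we know of no earlier counterexample. We prove the following.
\begin{enumerate}
\item With no hypothesis on $A$ or $B$, we have $M_n=\F_n$. If $M_0=\PP_n$, then $M_1=\F_n$ ({\it Thm.\,\ref{steps}}).
\medskip
\item Let $X$ be a smooth factorial complex affine threefold with $H_3(X,\Q)=0$, for example $\A^3$ or any smooth contractible affine threefold. For an irreducible curve $C\subset Y$, let $d_C$ be the number of components of a general fiber of $\pi$ over $C$. Then $\Gr_D(B)$ is finitely generated, and the last degree in which it needs a generator over $A$ is exactly
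\[
\max_{y\in Y}\,\,{\rm lcm}\{ d_C\,\vert\, y\in C\}
\]
({\it Thm.\,\ref{threefold}}). The hypothesis on $H_3$ cannot be dropped ({\it Thm.\,\ref{brieskorn}}).
\medskip
\item For the triangular derivation
\[
D=x\,\partial_y+y^3\partial_z+z\,\partial_w
\]
of $k[x,y,z,w]$, the kernel has four generators, but $\F_n\ne\PP_n$ for every $n\ge 2$ ({\it Thm.\,\ref{fourfold}}). Both of Freudenburg's questions therefore have negative answers. The same derivation attains both bounds in (1) for every $n\ge 2$.
\end{enumerate}
Consequently, $\Gr_D(k^{[n]})$ is finitely generated for every $D$ if and only if $n\le 3$ ({\it Cor.\,\ref{dichotomy}}). In {\it Sect.\,\ref{canonical}} we also show which parts of the canonical factorization survive when $A$ is not affine.

Part (1) is elementary, and most of the paper is devoted to (2) and (3). The proof of (2) combines a homological argument of Kaliman \cite{Kaliman.04} with approximate roots in the sense of Abhyankar and Moh \cite{Abhyankar.Moh.73}. The proof of (3) rests on a nonzero class of top weight in the local cohomology of a Brieskorn surface. Other related work is discussed in {\it Sect.\,\ref{last}}.
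\medskip

\paragraph{\bf Preliminaries.} We use the notation of \cite{Freudenburg.19}, and cite that paper by the numbering of its arXiv version. A {\bf local slice} is an element of $\F_1\setminus A$. The ring $A$ is factorially closed in $B$. For this and other basic facts about locally nilpotent derivations, see \cite{Freudenburg.06}. Given an $A$-algebra $R$, we write $B_R=B\otimes_AR$. Homology is singular homology with rational coefficients.


\section{Degree Modules}\label{modules}

Fix a local slice $r$, and set $f=Dr$, $t=r/f$ and $K={\rm frac}(A)$. Then:
\[
B\subset B_f=A_f[t]\subset K[t]\quad{\rm and}\quad D=d/dt
\]
Degrees and leading coefficients of elements of $B$ are taken with respect to $t$. Thus $\F_n$ is the set of elements of degree at most $n$, and the {\bf image ideal} $I_n=D^n\F_n\subset A$ is the set of their coefficients of $t^n$. We write:
\[
\Gr_D(B)=\bigoplus_{n\ge 0}I_nt^n\quad{\rm and}\quad \mathcal{G}_n(r)=A+Ar+\cdots+Ar^n
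\]

\begin{theorem}\label{steps} Let $B$ be any commutative $k$-domain, and let $n\ge 1$. Let $M_0$ be an $A$-module with $\mathcal{G}_n(r)\subset M_0\subset\F_n$, and define $M_s$ by {\rm (\ref{chain})}.
\begin{itemize}
\item [{\bf (a)}] $M_n=\F_n$
\item [{\bf (b)}] If $\F_{n-1}+r\F_{n-1}\subset M_0$, then $M_1=\F_n$. In particular, $f\F_n\subset\PP_n$ for $n\ge 2$.
\end{itemize}
\end{theorem}

\begin{proof} Since $f\in A$, each $M_s$ is contained in $\F_n$. Given $b\in\F_n$, the Leibniz rule gives $D^n(rDb)=nfD^nb$. Hence $nfb-rDb\in\F_{n-1}$, and:
\[
f\F_n\subset\F_{n-1}+r\F_{n-1}
\]
This proves (b). By induction on $n$, the same inclusion gives $f^n\F_n\subset\mathcal{G}_n(r)$, which proves (a).
\end{proof}

The identity used in this proof is the first step of the classical Dixmier map. It remains to decide in which degrees the step in part (b) produces something new.

\begin{definition} The {\bf stopping degree} $\stp(D)$ is the least $N\ge 1$ such that $\F_n=\PP_n$ for all $n>N$. If there is no such $N$, then $\stp(D)=\infty$.
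\end{definition}

\begin{lemma}\label{stop} Let $n\ge 2$ and $N\ge 1$.
\begin{itemize}
\item [{\bf (a)}] $\F_n/\PP_n\cong I_n/\sum_{0<i<n}I_iI_{n-i}$
\item [{\bf (b)}] $\stp(D)\le N$ if and only if $\Gr_D(B)$ is generated over $A$ in degrees at most $N$. In this case, $B=B_N$.
\item [{\bf (c)}] If $A$ is affine, then $\Gr_D(B)$ is affine if and only if $\stp(D)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof} Taking the coefficient of $t^n$ maps $\F_n$ onto $I_n$, and maps $\PP_n$ onto $\sum I_iI_{n-i}$. Its kernel $\F_{n-1}$ lies in $\PP_n$, since $1\in\F_1$. This proves (a), and (b) follows by induction on the degree. If $A$ is affine, then each $I_n$ is finitely generated, so (b) implies (c).
\end{proof}

The modules $\F_n$ and $\PP_n$ commute with flat base change on $A$. We use this for localization, for extension of the ground field, for adjunction of variables killed by $D$, and for passage to analytic local rings.


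\section{Canonical Factorizations}\label{canonical}

When $A$ and $B$ are affine, the theorem of Kaliman and Zaidenberg \cite{Kaliman.Zaidenberg.99} shows that each birational map in the canonical factorization is an affine modification along some element. {\it Thm.\,\ref{steps}} shows that the single element $f$ serves at every stage, and that finite generation is not needed.

\begin{proposition} For $n\ge 2$, the set $J_n=f\F_nB_{n-1}$ is an ideal of $B_{n-1}$ such that:
\[
f\in J_n\,\, ,\quad DJ_n\subset J_n\,\, ,\quad B_n=B_{n-1}[f^{-1}J_n]
\]
\end{proposition}

\begin{proof} By {\it Thm.\,\ref{steps}}, $f\F_n\subset\PP_n\subset B_{n-1}$. The rest holds because $1\in\F_n$, $D\F_n\subset\F_n$, $DB_{n-1}\subset B_{n-1}$ and $Df=0$.
\end{proof}

So for any affine $B$, the morphism $X\to{\rm Spec}(B_1)$ is a finite composition of equivariant modifications of affine schemes along $f$. If $A$ is not affine, these schemes need not be varieties.

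\begin{example} {\rm Daigle and Freudenburg \cite{Daigle.Freudenburg.99} give a triangular derivation $D'$ of $B'=k^{[5]}$ whose kernel $A'$ is not finitely generated. Given $N\ge 2$, define a triangular derivation of $B=B'[u,v]=k^{[7]}$ by:
\[
D=u\,\partial_v+v^{N-1}D'
\]
For $b\in B'$ we have $\exp(TD)b=\exp(\vartheta D')b$, where $\vartheta=\int_0^T(v+us)^{N-1}ds$ has degree $N$ in $T$. Hence $\deg_Db=N\deg_{D'}b$, and $\F_n\cap B'=A'$ for $n<N$.

Grade $B$ by giving $B'$, $v$ and $u$ the weights $0$, $1$ and $N$. Then $D$ is homogeneous, so $\F_n$ and $B_n$ are graded. For $n<N$, the part of $B_n$ of weight zero is $A'$, and it is a quotient of $B_n$. Therefore none of $B_0,...,B_{N-1}$ is finitely generated.}
\end{example}


\section{$\G_a$-Actions on Threefolds}\label{three}

In this section, $k=\C$ and $X={\rm Spec}(B)$ is a smooth affine threefold for which $B$ is a UFD. By Zariski's finiteness theorem \cite{Zariski.54}, $A$ is affine, so $Y$ is an affine surface. Dividing $D$ by an element of $A$ changes neither $\pi$ nor the degree modules. We may therefore assume that $D$ is irreducible, meaning that $DB$ lies in no proper principal ideal.

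Since $A$ is factorially closed, it is a UFD, and each prime element $g$ of $A$ is prime in $B$, with $gB\cap A=gA$. Let $C_g\subset Y$ be the curve $g=0$, and let $d_g$ be the number of components of a general fiber of $\pi$ over $C_g$. If $g$ does not divide $f$, then $d_g=1$. For a closed point $y\in Y$, define:
\[
m(y)={\rm lcm}\{ d_g\,\vert\, g(y)=0\}
\]

\begin{theorem}\label{threefold} Assume that $H_3(X,\Q)=0$. Then:
\[
\stp(D)=\max_{y\in Y}m(y)
\]
In particular, $\Gr_D(B)$ is finitely generated.
\end{theorem}

Smooth contractible complex affine varieties are factorial (see \cite{Kaliman.04}, Rem.\,5.5), so the theorem applies to all such threefolds.

We record two consequences of factoriality. First, a prime element of $B$ which divides a nonzero element of $A$ belongs to $A$. So no surface in $X$ maps to a point, and every fiber of $\pi$ has dimension at most one.

Second, each element of $K[t]$ is a quotient $b/a$ with $b\in B$ and $a\in A$ relatively prime. It lies in $B_{(g)}:=B\otimes_AA_{gA}$ if and only if $g$ does not divide $a$. Hence, for a maximal ideal $\m$ of $A$:
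\begin{equation}\label{intersection}
B_{\m}=\bigcap_{g\in\m}B_{(g)}
\end{equation}
Likewise, $\F_n$ is the intersection of its localizations at the primes of height one. It is finitely generated by {\it Thm.\,\ref{steps}(a)}, so $\F_n$ is a reflexive $A$-module.

\subsection{Structure Over a Curve}\label{curve}

Fix a prime element $g\in A$, and set $d=d_g$. The derivation induced by $D$ on the domain $B/gB$ is nonzero, and its kernel is algebraic over $A/gA$. The image of a local slice therefore divides a nonzero element of $A/gA$, and after inverting that element we obtain a slice $s$. So there is a dense open subset $C_g^\circ\subset C_g$ with an equivariant isomorphism of schemes
\[
\pi^{-1}(C_g^\circ)\cong Z_g\times\A^1
\]
where $Z_g$ is an irreducible curve and $\G_a$ acts by translation on the second factor. After shrinking $C_g^\circ$, we may assume the following.
\begin{itemize}
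\item [(a)] $Z_g\to C_g^\circ$ is finite and \'etale, necessarily of degree $d$.
\item [(b)] $C_g^\circ$ is smooth, and lies in the smooth locus of $Y$.
\item [(c)] $C_g^\circ$ meets no component of the curve $f=0$ other than $C_g$.
\end{itemize}

Let $\eta\in C_g^\circ$, and let $R$ be the analytic local ring of $Y$ at $\eta$. Let $V=R_{gR}$, a discrete valuation ring with valuation $v$, uniformizer $g$ and fraction field $L$. Then $B_R\subset B_V\subset L[t]$ and $B_R[1/g]=R[1/g][t]$. Since $B/gB$ is torsion-free over $A/gA$, it embeds in $B_V/gB_V$. It follows that:
\begin{equation}\label{descent}
B_V\cap K[t]=B_{(g)}
\end{equation}

The scheme $\pi^{-1}(\eta)$ is a disjoint union of $d$ reduced lines $\ell_1,...,\ell_d$, so $\pi$ is a submersion along them. Choose a holomorphic section $\sigma_i$ of $\pi$ near $\eta$ which meets $\ell_i$, and set $\tau_i=t\circ\sigma_i\in R[1/g]$. Define:
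\[
\theta_i:L[t]\to L[T]\,\, ,\quad \theta_i(b)=b(\tau_i+T)
\]
On $B_R$ we have $\theta_i=\sigma_i^*\circ\exp(TD)$, so $\theta_i(B_R)\subset R[T]$. The ring $B_R/gB_R$ is a product of $d$ copies of $(R/gR)[s]$. Modulo $g$, the map $\theta_i$ is projection on the $i$th factor, followed by a translation of the variable. Thus $(\theta_1,...,\theta_d)$ induces isomorphisms:
\[
B_R/gB_R\cong (R/gR)[T]^d\quad{\rm and}\quad B_V/gB_V\cong (V/gV)[T]^d
\]
For $b\in B_V$, let $\bar{b}$ denote its image, a $d$-tuple of polynomials in $T$. Removing powers of $g$ from denominators one at a time, we obtain:
\begin{equation}\label{discs}
B_V=\{ b\in L[t]\,\vert\,\theta_i(b)\in V[T]\,\,\text{for all}\,\, i\}\quad{\rm and}\quad B_R=B_V\cap R[1/g][t]
\end{equation}
If $i\ne j$, then $\theta_i$ and $\theta_j$ have different kernels modulo $g$, so $v(\tau_i-\tau_j)<0$. This description of $B_V$ is familiar from the work of Danielewski and Fieseler on surfaces; see \cite{Fieseler.94}.

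The map $(\eta',T)\mapsto T\cdot\sigma_i(\eta')$ is a local biholomorphism along $\{\eta\}\times\C$, which it maps onto $\ell_i$. Therefore:
\begin{equation}\label{holomorphic}
t-\tau_i\,\,\text{is holomorphic on $X$ near each point of $\ell_i$}
\end{equation}
In particular, a different choice of $\sigma_i$ changes $\tau_i$ by an element of $R$. So the integer
\[
-\sum_{j\ne i}v(\tau_i-\tau_j)\ge 0
\]
depends only on the line $\ell_i$, that is, on a point of $Z_g$. It is locally constant, because the same sections serve at points near $\eta$. Since $Z_g$ is connected, it is a constant, which we denote by $c=c_g$.

\begin{lemma}\label{local} Let $\mu\ge 1$ be an integer, and let $b\in B_V$ have degree $n$ and leading coefficient $a\ne 0$.
\begin{itemize}
\item [{\bf (a)}] If $n<\mu d$, then each component of $\bar{b}$ has degree less than $\mu$.
\item [{\bf (b)}] If $n=\mu d$, then $v(a)\ge\mu c$. If equality holds, then each component of $\bar{b}$ has degree exactly $\mu$.
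\item [{\bf (c)}] For any $n\ge 1$ we have $v(a)\ge nc/d$, and the inequality is strict unless $d$ divides $n$.
\item [{\bf (d)}] If $n=\mu d$ and $v(a)=\mu c$, then the quotient and remainder of any element of $B_V$ on division by $b$ in $L[t]$ belong to $B_V$.
\end{itemize}
\end{lemma}

\begin{proof} Set $\psi=g^c\prod_i(t-\tau_i)$ and $\psi_i=\psi/(t-\tau_i)$. By the definition of $c$, the polynomial $\theta_i(\psi)$ is a unit of $V$ times:
\[
T\prod_{j\ne i}\left( 1+\frac{T}{\tau_i-\tau_j}\right)
\]
So $\psi\in B_V$, and each component of $\bar{\psi}$ is a nonzero scalar multiple of $T$. In the same way, $\psi_i\in B_V$, the $i$th component of $\bar{\psi}_i$ is a nonzero constant, and its other components are zero.

Consider the $\mu d$ elements $\psi_i\psi^l$, where $1\le i\le d$ and $0\le l<\mu$. They have degree less than $\mu d$, and their images form a basis for the $d$-tuples of polynomials of degree less than $\mu$. Hence they form a $V$-basis for the elements of $B_V$ of degree less than $\mu d$. By adjoining $\psi^\mu$, whose image is independent of theirs, we obtain a $V$-basis for the elements of degree at most $\mu d$. This proves (a) and (b).

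For (c), apply (b) to $b^d$ with $\mu=n$. This gives $d\,v(a)\ge nc$. If equality holds, then the components of $\bar{b}^d$ have degree $n$, so $d$ divides $n$.

For (d), suppose that $qb+\rho\in B_V$, where $q,\rho\in L[t]$ and $\deg\rho<\mu d$. Let $j\ge 0$ be minimal such that $q'=g^jq$ and $\rho'=g^j\rho$ lie in $B_V$. If $j\ge 1$, then $\bar{q}'\bar{b}+\bar{\rho}'=0$. By (a) and (b), comparison of degrees in each component gives $\bar{q}'=\bar{\rho}'=0$, contrary to the choice of $j$.
\end{proof}

For $G\in L((t^{-1}))$, let $[G]\in L[t]$ denote its polynomial part. Suppose that $P_1,...,P_l$ are monic polynomials in $t$, and that $\alpha_1,...,\alpha_l\in\Q$ are such that $m=\sum_j\alpha_j\deg P_j$ is an integer. We use the binomial series to define:
\[
\prod_jP_j^{\alpha_j}=t^m\prod_j\left( t^{-\deg P_j}P_j\right)^{\alpha_j}\in L((t^{-1}))
\]
The next lemma is a variant of the approximate root construction \cite{Abhyankar.Moh.73}. The exponents are allowed to be negative.

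\begin{lemma}\label{root} Let $\mu\ge 1$ be an integer. Suppose that $P_j=\prod_{i=1}^dP_{ji}(t-\tau_i)$, where each $P_{ji}\in V[T]$ is monic, and that $\sum_j\alpha_j\deg P_{ji}=\mu$ for every $i$. Then:
\[
g^{\mu c}\Big[\prod_jP_j^{\alpha_j}\Big]\in B_V
\]
\end{lemma}

\begin{proof} Set $u_i=(t-\tau_i)^{-1}$. Then $P_{ji}(t-\tau_i)$ is $u_i^{-\deg P_{ji}}$ times an element of $1+u_iV[u_i]$. Since $\Q\subset V$, it follows that
\[
g^{\mu c}\prod_jP_j^{\alpha_j}=\psi^\mu H(u_1,...,u_d)
\]
for a power series $H$ with coefficients in $V$. Only finitely many monomials of $H$ contribute to the polynomial part. Moreover, $[u_iG]=[u_i[G]]$ for every $G$. So it suffices to show that $[u_ib]\in B_V$ whenever $b\in B_V$.

We have $b(\tau_i)\in V$ and $[u_ib]=(b-b(\tau_i))/(t-\tau_i)$. Therefore $\theta_j([u_ib])$ is the quotient of an element of $V[T]$ by $T+\tau_j-\tau_i$. For $j=i$, this quotient is clearly in $V[T]$. For $j\ne i$, it is in $V[T]$ by Gauss's Lemma, since $v(\tau_j-\tau_i)<0$. Now apply (\ref{discs}).
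\end{proof}

\subsection{Transversal Surfaces}

Let $C\subset Y$ be the curve $f=0$, and fix $y\in C$. Shrink the sets $C_g^\circ$ so that none of them contains $y$. In the next lemma, $S\cdot\ell$ denotes the number of points of $S\cap\ell$, counted with multiplicity.

\begin{lemma}\label{topology} Assume that $H_3(X,\Q)=0$. There exist a connected Euclidean neighborhood $U$ of $y$, smooth analytic surfaces $S_1,...,S_l\subset\pi^{-1}(U)$ which are finite over $U$, and $\alpha_1,...,\alpha_l\in\Q$, such that
\[
\sum_j\alpha_j\,(S_j\cdot\ell)=\frac{1}{d_g}
\]
for every prime factor $g$ of $f$, every $\eta\in C_g^\circ\cap U$ and every line $\ell\subset\pi^{-1}(\eta)$.
\end{lemma}

\begin{proof} We use the diagram from the proof of \cite{Kaliman.04}, Prop.\,3.2. Let $C^\circ$ and $Z$ be the disjoint unions of the curves $C_g^\circ$ and $Z_g$, respectively, over the prime factors $g$ of $f$. Let $\Sigma$ be the finite set $C\setminus C^\circ$, and define:
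\[
Y^\circ=Y\setminus\Sigma\,\, ,\quad X^\circ=\pi^{-1}(Y^\circ)\,\, ,\quad E=\pi^{-1}(C^\circ)=Z\times\A^1
\]
Since $X^\circ\setminus E\cong (Y\setminus C)\times\A^1$, the surface $Y^\circ$ is smooth and $X^\circ\to Y^\circ$ is a submersion. The Gysin sequences of $E\subset X^\circ$ and $C^\circ\subset Y^\circ$ give a commutative diagram with exact rows:
\[
\begin{array}{ccccc}
H_3(X^\circ) & \longrightarrow & H_1(Z) & \longrightarrow & H_2(X^\circ\setminus E)\\
\downarrow & & \downarrow & & \downarrow{\scriptstyle\cong}\\
H_3(Y^\circ) & \longrightarrow & H_1(C^\circ) & \longrightarrow & H_2(Y\setminus C)
\end{array}
\]
The left horizontal maps are given by intersection with $E$ and $C^\circ$.

A puncture of $Z$ is a point of its smooth completion which is not in $Z$. For each puncture $\zeta$ lying over $\Sigma$, let $\gamma_\zeta\in H_1(Z)$ be the class of a small positive loop around $\zeta$. Each $Z_g$ has a further puncture, lying over a point at infinity of $C_g$. So the classes $\gamma_\zeta$ are linearly independent. Define
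\[
\beta=\sum_{\zeta\,\,{\rm over}\,\, y}\frac{1}{d(\zeta)}\,\gamma_\zeta
\]
where $d(\zeta)=d_g$ for a puncture of $Z_g$. Over each branch of $C_g$ at $y$, the ramification indices of the punctures add up to $d_g$. Hence the image of $\beta$ in $H_1(C^\circ)$ is the sum of the loops around $y$ in the branches of $C$. This sum is the intersection of $C^\circ$ with the link of $y$ in $Y$, which is a $3$-cycle of $Y^\circ$. The diagram now shows that $\beta$ is in the image of $H_3(X^\circ)$.

Since $H_3(X)=0$, the boundary map $H_4(X,X^\circ)\to H_3(X^\circ)$ is surjective. The set $\pi^{-1}(\Sigma)$ has dimension at most one. By duality,
\[
H_4(X,X^\circ)\cong H^2_c(\pi^{-1}(\Sigma))
\]
is spanned by small $4$-balls $S_\Gamma$, one for each irreducible curve $\Gamma\subset\pi^{-1}(\Sigma)$, where $S_\Gamma$ meets $\pi^{-1}(\Sigma)$ transversally at a single point $\xi$ of $\Gamma$. We take $S_\Gamma$ in a general hyperplane section of $X$, so that it is also transversal to $E$.

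The point $\xi$ is isolated in its fiber on $S_\Gamma$, so the germ $(S_\Gamma,\xi)$ is finite over $(Y,\pi(\xi))$. The cycle $\partial S_\Gamma\cap E$ is the link of the curve $S_\Gamma\cap\pi^{-1}(C)$ at $\xi$. Each punctured branch of this curve covers a punctured disc in $Z$ around a puncture lying over $\pi(\Gamma)$. So the image of $\partial S_\Gamma$ in $H_1(Z)$ is $\sum_\zeta n_{\Gamma\zeta}\gamma_\zeta$, where $\zeta$ runs over the punctures over $\pi(\Gamma)$, and $n_{\Gamma\zeta}=S_\Gamma\cdot\ell$ for the line $\ell$ over any point of $Z$ near $\zeta$.

Write $\beta$ as a rational linear combination of these images, with coefficients $\alpha_\Gamma$. For each $\zeta$ over $y$, comparison of the coefficients of $\gamma_\zeta$ gives:
\[
\sum_{\Gamma\subset\pi^{-1}(y)}\alpha_\Gamma n_{\Gamma\zeta}=\frac{1}{d(\zeta)}
\]
For $U$ small, take the $S_j$ to be representatives, finite over $U$, of the germs $S_\Gamma$ with $\Gamma\subset\pi^{-1}(y)$.
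\end{proof}

Let $\m\subset A$ be the maximal ideal of $y$, let $m=m(y)$, and define
\[
a_y=\prod_gg^{\,c_gm/d_g}
\]
where $g$ runs over the distinct prime factors of $f$ which vanish at $y$.

\begin{proposition}\label{leading} If $H_3(X,\Q)=0$, then $a_y\in I_mA_{\m}$.
\end{proposition}

\begin{proof} Apply {\it Lemma\,\ref{topology}}. Shrink $U$ so that $U\cap\Sigma=\{ y\}$, and so that $U$ meets only those components of $C$ which contain $y$. For each $j$, let $P_j$ be the characteristic polynomial of the function $t$ on the branched covering $S_j\to U$. The function $r=ft$ is holomorphic on $S_j$, and $U$ is normal. So $P_j$ is monic with coefficients in $\mathcal{O}(U)[1/f]$.

Let $\eta\in C_g^\circ\cap U$, where $g$ divides $f$, and use the notation of {\it Sect.\,\ref{curve}}. Group the points of $S_j$ over $\eta$ according to the line $\ell_i$ on which they lie. By (\ref{holomorphic}), this gives a factorization $P_j=\prod_iP_{ji}(t-\tau_i)$, where $P_{ji}\in R[T]$ is monic of degree $S_j\cdot\ell_i$. Thus:
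\[
\sum_jm\alpha_j\deg P_{ji}=m/d_g\in\Z\quad{\rm and}\quad\sum_jm\alpha_j\deg P_j=m
\]
It follows that $P=[\prod_jP_j^{m\alpha_j}]$ is monic of degree $m$. Its coefficients are polynomials over $\Q$ in the coefficients of the $P_j$. So they lie in $\mathcal{O}(U)[1/f]$, and they do not depend on $g$ or $\eta$.

By {\it Lemma\,\ref{root}} and (\ref{discs}), $a_yP\in B_R$, and therefore $a_yP\in\F_m\otimes_AR$. At points of $U\setminus C$ the corresponding statement is clear, since $B_f=A_f[t]$. So $a_yP$ is a section over $U\setminus\{ y\}$ of the coherent analytic sheaf defined by $\F_m$. This sheaf is reflexive and $U$ is a normal surface, so the section extends to $U$. Taking coefficients of $t^m$ gives $a_y\in I_m\mathcal{O}^{\rm an}_{Y,y}$. The proposition follows, since $\mathcal{O}^{\rm an}_{Y,y}$ is faithfully flat over $A_{\m}$.
\end{proof}

\subsection{Proof of Theorem \ref{threefold}}

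Let $y\in Y$ be a closed point with maximal ideal $\m$, and let $m=m(y)$. It suffices to prove the following.
\begin{enumerate}
\item $(\F_n)_{\m}=(\PP_n)_{\m}$ for all $n>m$.
\item $(\F_m)_{\m}\ne(\PP_m)_{\m}$ if $m\ge 2$.
\end{enumerate}
If $f(y)\ne 0$, then $m=1$ and $B_{\m}=A_{\m}[t]$, so both statements hold. Assume that $f(y)=0$. By {\it Prop.\,\ref{leading}}, there exists $z\in(\F_m)_{\m}$ with leading coefficient $a_y$.

For every prime element $g\in\m$, the element $z$ satisfies the hypothesis of {\it Lemma\,\ref{local}(d)} with $\mu=m/d_g$. This includes the primes not dividing $f$, for which $d_g=1$ and $c_g=0$. Given $b\in B_{\m}$, divide $b$ by $z$ in $K[t]$. By (\ref{descent}), the quotient and remainder lie in $B_{(g)}$ for every $g\in\m$. By (\ref{intersection}), they lie in $B_{\m}$. Therefore:
\[
(\F_n)_{\m}=(\F_{m-1})_{\m}\oplus z\,(\F_{n-m})_{\m}\quad (n\ge m)
\]
This proves (1).

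Next, let $0<i<m$, $a\in I_i$ and $a'\in I_{m-i}$. By {\it Lemma\,\ref{local}(c)}, the order of $aa'$ at each prime $g\in\m$ is at least $c_gm/d_g$. Since $m$ is the least common multiple of the $d_g$, some $d_g$ does not divide $i$, and for this $g$ the inequality is strict. Hence $aa'\in a_y\m A_{\m}$. It follows that $a_y$ lies in $I_mA_{\m}$ but not in $\sum_{0<i<m}I_iI_{m-i}A_{\m}$. By {\it Lemma\,\ref{stop}(a)}, this proves (2). \qed

\begin{corollary}\label{last-jump} Under the hypotheses of {\it Thm.\,\ref{threefold}}, let $N\ge 1$ be the least integer with $B=B_N$. Then:
\[
\max_gd_g\le N\le\max_{y\in Y}m(y)
\]
If the curves $C_g$ with $d_g>1$ are pairwise disjoint, then $N=\stp(D)$.
\end{corollary}

\begin{proof} The upper bound follows from {\it Lemma\,\ref{stop}(b)}. If $n<d_g$, then {\it Lemma\,\ref{local}(a)} shows that $B_n$ maps to tuples of constants in $B_V/gB_V$, so $B_n\ne B$. Under the disjointness assumption, the two bounds coincide.
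\end{proof}


\section{Examples}\label{examples}

\subsection{Two Known Actions}

For the $(2,5)$ action on $\A^3$ we have $A=\C[F,G]$. By \cite{Freudenburg.19}, Sect.\,8.2, the general fiber consists of five lines over $F=0$ and of two lines over $G=0$. These two curves meet, so {\it Thm.\,\ref{threefold}} gives $\stp(D)=10$. This agrees with the generators of $\Gr_D(B)$ computed there, which have degrees $1,2,5,6$ and $10$.

For the action on the Russell cubic in \cite{Freudenburg.19}, Sect.\,8.3, the only curve with $d_g>1$ is $x=0$, and $d_x=2$. Hence $\stp(D)=2$.

\subsection{A Criterion for Infinite Stopping Degree}

We return to an arbitrary field $k$ of characteristic zero. The letters $y$, $z$, $U$ and $V$ have new meanings from here on.

\begin{proposition}\label{criterion} Let $\Lambda$ be a $k$-domain, let $h$ be a unit of $\Lambda$, and let $\alpha,\beta\ge 3$ be integers with $\kappa:=\alpha\beta-2\alpha-2\beta>0$. Assume the following.
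\begin{itemize}
\item [(i)] $A=\Lambda[x,p,q]$, with the single defining relation $hx^2=p^\alpha-q^\beta$.
\item [(ii)] There exist $y,e\in B$ with $Dy=x$, $De=p$ and $py-xe=q$.
\item [(iii)] $B_p\cap B_q=B$
\end{itemize}
Then $\F_n\ne\PP_n$ for every $n\ge 2$.
\end{proposition}

\begin{proof} The ring $A_{pq}$ is a free $\Lambda$-module with basis $x^\epsilon p^iq^j$, where $\epsilon\in\{ 0,1\}$ and $i,j\in\Z$. The subrings $A_p$ and $A_q$ are spanned by the basis elements with $j\ge 0$ and $i\ge 0$, respectively. So $A_p\cap A_q=A$. Grade $A_{pq}$ by giving $\Lambda$, $x$, $p$ and $q$ the weights $0$, $\alpha\beta$, $2\beta$ and $2\alpha$. Set:
\[
\xi=\frac{x}{pq}\quad{\rm and}\quad\p=(x,p,q)A
\]
Then $\xi$ has weight $\kappa$, and we have two facts.
\begin{itemize}
\item [(a)] A homogeneous element of $A_{pq}$ of weight greater than $\kappa$ is a sum of homogeneous elements of $A_p$ and $A_q$ of that weight. Indeed, a basis element with $i,j<0$ has weight at most $\kappa$.
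\item [(b)] If $a\in A$ and $a\xi\in A_p+A_q$, then $a\in\p$. Indeed, the coefficient of $1$ in $a$ equals the coefficient of $\xi$ in $a\xi$, which is zero.
\end{itemize}

Define elements of ${\rm frac}(B)$ by $U=1/(pe)$ and $V=y/(qe)$. They are transcendental over $K$, and (ii) gives $V=U+\xi$. We claim that
\begin{equation}\label{charts}
(\F_n)_p=e^nA_p[U]_{\le n}\quad{\rm and}\quad(\F_n)_q=e^nA_q[V]_{\le n}
\end{equation}
where the subscript bounds the degree. The first equality holds because $B_p=A_p[e]$. For the second, note that $s=(p^{\alpha-1}e-hxy)/q^\beta$ satisfies $Ds=1$, so $B_q=A_q[s]$. Both $s$ and $1=(py-xe)/q$ lie in $A_qe+A_qy$. Hence $(\F_1)_q=A_qe+A_qy$, and $(\F_n)_q$ is the $n$th power of this module. This proves (\ref{charts}).

For $b\in\F_n$, let $\lambda_n(b)$ be the coefficient of $U^n$ in $b/e^n$. This is also the coefficient of $V^n$, so $\lambda_n(b)\in A_p\cap A_q=A$. The map $\lambda_n$ is $A$-linear, and:
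\[
\lambda_{i+j}(bb')=\lambda_i(b)\lambda_j(b')\quad (b\in\F_i\, ,\,\, b'\in\F_j)
\]

We first show that $\lambda_n(\F_n)\subset\p$ for $n\ge 1$. Write $b/e^n=aU^n+a_1U^{n-1}+\cdots$, where $a_1\in A_p$. The coefficient of $V^{n-1}$ in this polynomial is $a_1-na\xi$, and it lies in $A_q$. So $a\xi\in A_p+A_q$, and $a\in\p$ by (b).

We next show that $p\in\lambda_n(\F_n)$ for $n\ge 1$. Give $U$ and $V$ the weight $\kappa$. Every homogeneous $\Phi\in A_{pq}[U]$ of degree less than $j$ and weight greater than $j\kappa$ belongs to:
\[
A_p[U]_{<j}+A_q[V]_{<j}
\]
To see this, note that the coefficient of $U^{j-1}$ in $\Phi$ has weight greater than $\kappa$. Write it as $a'+a''$ according to (a), subtract $a'U^{j-1}+a''V^{j-1}$ from $\Phi$, and use induction on $j$. We apply this with $j=n$ to $\Phi=pV^n-pU^n$, which has weight $n\kappa+2\beta$. We obtain $\Phi_1\in A_p[U]_{<n}$ and $\Phi_2\in A_q[V]_{<n}$ such that:
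\[
b:=e^n(pU^n+\Phi_1)=e^n(pV^n-\Phi_2)
\]
By (\ref{charts}) and (iii), $b\in(\F_n)_p\cap(\F_n)_q=\F_n$. By construction, $\lambda_n(b)=p$.

For $n\ge 2$, we conclude that $\lambda_n(\PP_n)\subset\p^2$ and $p\in\lambda_n(\F_n)$. The relation in (i) has no terms of order less than two, so $p\not\in\p^2$. Therefore $\F_n\ne\PP_n$.
\end{proof}

\subsection{A Triangular Action on $\A^4$}

Let $B=k[x,y,z,w]=k^{[4]}$, and define:
\[
D=x\,\partial_y+y^3\partial_z+z\,\partial_w
\]
Define $p,q,e\in B$ by:
\[
p=y^4-4xz\,\, ,\quad q=y^5-5xyz+5x^2w\,\, ,\quad e=yz-5xw
\]
Direct calculation shows that $Dp=Dq=0$, $De=p$ and $py-xe=q$. It also shows that $p^5-q^4=x^2h$, where $h\in B$ satisfies:
\begin{equation}\label{h}
h\equiv 10\,y^{12}(z^2-2y^3w)\pmod{xB}
\end{equation}

\begin{theorem}\label{fourfold} For this derivation, the following hold.
\begin{itemize}
\item [{\bf (a)}] $A=k[x,p,q,h]$, with the single defining relation $x^2h=p^5-q^4$.
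\item [{\bf (b)}] $B=B_5$, but $\F_n\ne\PP_n$ for every $n\ge 2$. So $\Gr_D(B)$ needs a new generator in every positive degree.
\item [{\bf (c)}] For the local slice $r=y$ and $M_0=\mathcal{G}_n(y)$, we have $M_{n-1}\ne\F_n$ for every $n\ge 1$.
\end{itemize}
\end{theorem}

\begin{proof} Set $A'=k[x,p,q,h]\subset A$. Since $B_x=k[x^{\pm 1},p,q,y]$, we have $A_x=A'_x$. Modulo $x$, the elements $p$ and $q$ become $y^4$ and $y^5$, and $h$ is transcendental over $k(y)$ by (\ref{h}). So the relations among $p,q,h$ modulo $x$ are generated by $p^5-q^4$, which lies in $xA'$. Hence $xB\cap A'=xA'$, and it follows that $A=A'$. The stated relation is irreducible and $\dim A=3$, so (a) is proved.

The variables $x,y,z,w$ have degrees $0,1,4,5$, so $B=B_5$. The polynomials $p$ and $q$ are relatively prime in $B$, hence also in the UFD $B_h$. So {\it Prop.\,\ref{criterion}} applies to $B_h$, with $\Lambda=k[h^{\pm 1}]$ and $(\alpha,\beta)=(5,4)$. It gives $(\F_n)_h\ne(\PP_n)_h$ for $n\ge 2$, which proves (b).

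Finally, $e^n=(py-q)^n/x^n$ belongs to $\F_n$. The coefficient of $y^n$ in $x^{n-1}e^n$ is $p^n/x$, which is not in $A$. So $e^n\not\in M_{n-1}$, and (c) is proved.
\end{proof}

For example, $(h+q^2e^2)/p$ is an element of $\F_2$ which is not in $\PP_2$.

Parts (b) and (c) show that neither bound in {\it Thm.\,\ref{steps}} can be lowered, for any $n\ge 2$. Part (b) also answers both questions quoted in the introduction. Indeed, for $n>N$, the products of total degree at most $n$ of elements of $\F_1,...,\F_N$ all lie in $\PP_n$.

\begin{corollary}\label{dichotomy} Let $k$ be a field of characteristic zero. The ring $\Gr_D(k^{[n]})$ is finitely generated for every nonzero locally nilpotent derivation $D$ of $k^{[n]}$ if and only if $n\le 3$. For each $n\ge 4$, there is a triangular counterexample with finitely generated kernel.
\end{corollary}

\begin{proof} The stopping degree is unchanged by adjoining variables killed by $D$, and by extending the ground field. For $n\ge 4$, use {\it Thm.\,\ref{fourfold}}.

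For $n\le 3$, the kernel is affine by Zariski's theorem, so it suffices to show that $\stp(D)<\infty$. We may assume that $n=3$. The derivation is defined over a finitely generated subfield of $k$, and this subfield embeds in $\C$. So we may also assume that $k=\C$, and {\it Thm.\,\ref{threefold}} applies.
\end{proof}

\subsection{A Smooth Factorial Threefold}

Let $A=k[x,p,q]$, with the single relation $x^2=p^7-q^3$. This ring is a UFD \cite{Samuel.64}, and ${\rm Spec}(A)$ is smooth away from the origin. In the polynomial ring $A_x[y]$, define:
\[
e=\frac{py-q}{x}\,\, ,\quad w=\frac{p(y^3-p^4)-3xy^2e}{x^2}\,\, ,\quad B=A[y,e,w]
\]

\begin{theorem}\label{brieskorn} The variety $X={\rm Spec}(B)$ is a smooth factorial affine threefold. The derivation $D=x\,\partial_y$ restricts to $B$ with kernel $A$, and $\F_n\ne\PP_n$ for every $n\ge 2$.
\end{theorem}

\begin{proof} Cubing the equation $q=py-xe$ and dividing by $x^2$ gives:
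\[
p^2w+3pye^2-xe^3+1=0
\]
Hence $(x,p)B=B$ and $B_p=A_p[e]$. Since also $B_x=A_x[y]$, the variety $X$ is smooth. The derivation $D$ satisfies $De=p$, so it restricts to $B=B_x\cap B_p$, and its kernel is $A_x\cap A_p=A$.

The ring $B/xB=(A/xA)_p[e]$ is a domain, and $B_x$ is a UFD. So $B$ is a UFD by Nagata's criterion. Finally, $x^2\in(p,q)B$ implies that $(p,q)B=B$, so $B_p\cap B_q=B$. Now apply {\it Prop.\,\ref{criterion}} with $\Lambda=k$, $h=1$ and $(\alpha,\beta)=(7,3)$.
\end{proof}

Here $X$ is a principal $\G_a$-bundle over the punctured surface. For $k=\C$, it is homotopy equivalent to the Brieskorn homology sphere $\Sigma(2,3,7)$. So $X$ satisfies every hypothesis of {\it Thm.\,\ref{threefold}} except the vanishing of $H_3$.


\section{Conclusion}\label{last}

\subsection{Related Work}

Degree modules were also studied by Alhajjar \cite{Alhajjar.15}. Dubouloz, Hed\'en and Kishimoto \cite{DHK.19} introduced the Rees algebra $\bigoplus_n\F_n$, related its finite generation to that of $\Gr_D(B)$, and gave a geometric criterion for finite generation and an algorithm for generators. Since $\Gr_D(B)$ is a quotient of the Rees algebra, the Rees algebras in {\it Thm.\,\ref{fourfold}} and {\it Thm.\,\ref{brieskorn}} are not finitely generated.

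Freudenburg's Freeness Conjecture states that the ideals $I_n$ are principal when $B=k^{[3]}$. Ben Khaddah, El Kahoui and Ouali \cite{BEO.22} proved it when $A$ contains a variable. A general proof is announced in Daigle's preprint \cite{Daigle.20}, although the later paper \cite{Dasgupta.Lahiri.23} still presents the statement as a conjecture. Our arguments do not use it. Periodicity of the orders of leading coefficients along curves also appears in Ma's work \cite{Ma.26} on positively graded threefolds with a derivation of negative degree.

Kaliman \cite{Kaliman.04} used the diagram in {\it Lemma\,\ref{topology}} to show that the curve parametrizing the lines over $C$ is finite over $C$. We use it instead to produce the balanced combination $\sum\alpha_jS_j$.

{\it Thm.\,\ref{fourfold}(a)} is an instance of Maubach's theorem \cite{Maubach.00} that the kernel of a triangular monomial derivation of $k^{[4]}$ has at most four generators. The obstruction in {\it Prop.\,\ref{criterion}} is modeled on a classical fact, seen in Serre's example in \cite{Hartshorne.70}: on the ruled surface of a nonsplit extension of line bundles in characteristic zero, the complement of the distinguished section contains no complete curve.

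\subsection{A Remaining Question}

{\it Cor.\,\ref{dichotomy}} settles the finite generation question for all polynomial rings. Freudenburg's first question has a negative answer for $k^{[n]}$ when $n\ge 4$. For $\C^{[3]}$ it has a positive answer in the situation of the last statement of {\it Cor.\,\ref{last-jump}}, but we have not decided the general case. By {\it Thm.\,\ref{threefold}}, it is equivalent to the following.

\begin{question} For a nontrivial $\G_a$-action on $\C^3$, is the least $N$ with $B=B_N$ always equal to $\max_{y\in Y}m(y)$?
\end{question}

\end{document}
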